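\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bgamma}{{\boldsymbol{\gamma}}}
\newcommand{\bzeta}{{\boldsymbol{\zeta}}}
\newcommand{\bfab}{{\boldsymbol{f}}}
\newcommand{\bg}{{\boldsymbol{g}}}
\newcommand{\bh}{{\boldsymbol{h}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bn}{{\boldsymbol{n}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bw}{{\boldsymbol{w}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Non-degeneracy of the symplectic product\\ of linearized gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fewster and Hunt [\emph{Rev.\ Math.\ Phys.} \textbf{25} (2013) 1330003] showed that the radical of the pre-symplectic product of linearized Einstein gravity consists of the pure gauge solutions, provided that the background has compact Cauchy surfaces. A short proof is given, in which linear algebra and ordinary differential equations replace the ADM formalism and elliptic splitting theorems. Compactness is not needed. The theorem, and the separation of solutions by gauge-invariant observables, therefore hold in every globally hyperbolic cosmological vacuum spacetime.
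\end{abstract}

\section{Introduction}

The algebraic quantization of linearized gravity starts from the spacelike-compact solutions of the linearized Einstein equation and their pre-symplectic product $\omega$. Pure gauge solutions are degeneracies of $\omega$, and one needs to know that there are no others. Only then is the space of solutions modulo gauge a symplectic space whose points can be told apart by smeared fields.

Fewster and Hunt proved this for cosmological vacuum backgrounds with compact Cauchy surfaces \cite[Thm~4.3]{FH}, and deduced the separation property \cite[Thm~4.9]{FH}. Their proof puts the solutions into synchronous gauge and converts their Cauchy data to Arnowitt--Deser--Misner (ADM) variables. It then applies Moncrief's splitting theorem \cite{Moncrief}, extended to nonzero cosmological constant, and returns to spacetime through the existence and uniqueness theory of the constrained Cauchy problem. The splitting rests on elliptic theory on closed manifolds \cite{BergerEbin}, which is where compactness enters. They conjectured that the conclusion persists for many backgrounds with non-compact Cauchy surfaces.

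Later work has treated particular backgrounds. Minkowski space is covered by Hack's analysis of cosmological perturbations \cite{Hack}; see the discussion in \cite{BDM}. Khavkine gave cohomological criteria, which require a differential complex extending the Killing operator, and applied them in constant curvature \cite{Khavkine}. In his construction of Hadamard states, G\'erard \cite{Gerard} avoids ADM variables by using Cauchy data for the de Donder wave operator, but again relies on Fredholm theory on a compact surface. The recent paper \cite[Rem.~3.9]{CMSS} still quotes the theorem in its spatially compact form, and we know of no earlier proof for general backgrounds.

Our method is as follows. By Green's identity, a degeneracy $\bgamma$ satisfies $\int\gamma_{ab}f^{ab}\,dvol_\bg=0$ for every divergence-free symmetric test tensor $\bfab$. This is exactly the condition for the rule
\[
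\nabla\cdot\bfab\longmapsto-\frac12\int_M\gamma_{ab}f^{ab}\,dvol_\bg
\]
to be well defined when $\bfab$ ranges over all symmetric test tensors. Any linear extension of this rule to all test vector fields is a weak solution $\bw$ of $\pounds_\bw\bg=\bgamma$. Normally one would now need an estimate, or a closed range theorem, to make the extension continuous. The point of this paper is that none is required: \emph{every} such extension is automatically a smooth field, by a local argument that integrates one coordinate at a time.

The proof thus dispenses with (a) the ADM formalism and the synchronous gauge, (b) the constraint equations and their Cauchy problem, (c) elliptic theory, and indeed any topology on the space of test tensors, and (d) any hypothesis on the Cauchy surface. The only result on partial differential equations that we quote is the standard existence and uniqueness of retarded and advanced solutions of wave equations \cite{BGP}. Nothing from \cite{FH} is assumed. In exchange, we obtain no formula or bound for $\bw$.

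Several ingredients have a long history. In Euclidean space, the characterization of symmetrized gradients by orthogonality to divergence-free tensors is Donati's theorem of elasticity; see \cite{Moreau,ACGK} for modern versions. On curved spaces, the dual problem of solving $\nabla\cdot\bfab=\bv$ with compact support has been treated by weighted elliptic estimates \cite{Delay} and by integral operators of Bogovskii type \cite{IMOT}. The rewriting of Killing's equation as a closed first order system is classical \cite{Kostant}. Our regularity lemma iterates the familiar proof that a distribution with zero derivative is constant \cite[Sec.~3.1]{Hormander}. What we add is the observation that this iteration needs neither continuity of the functional nor an integrability condition on the system, and its application to the radical of $\omega$.

Section~\ref{sec:lingrav} derives the two facts about linearized gravity that we need. Both are standard (cf.~\cite{FH,HackSchenkel}), and their proofs are included for completeness. Section~\ref{sec:gauge} contains the new argument, and section~\ref{sec:phase} draws the conclusions for the phase space.

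Our conventions agree with \cite{FH}. Tensor fields are smooth and complex-valued, and are printed in bold when their indices are omitted. Indices are moved with $\bg$, and a test field is one of compact support. For a symmetric tensor $\bgamma$ we write
\[
\gamma=g^{ab}\gamma_{ab},\qquad
\overline{\gamma}_{ab}=\gamma_{ab}-\tfrac12g_{ab}\gamma,\qquad
(\nabla\cdot\bgamma)_b=\nabla^a\gamma_{ab}.
\]
A field is spacelike-compact if it is supported in $J^+(K)\cup J^-(K)$ for some compact $K$. Finally, $\mathscr{F}(M)$ is the space of symmetric rank two test tensors $\bfab$ with $\nabla\cdot\bfab=0$.

\section{Linearized gravity}
\label{sec:lingrav}

Let $(M,\bg)$ be a four-dimensional, connected, oriented and time-oriented globally hyperbolic spacetime of signature $(-+++)$ that obeys $G_{ab}+\Lambda g_{ab}=0$. We call this a cosmological vacuum spacetime. Fix any smooth spacelike Cauchy surface $\Sigma$, with future-pointing unit normal $\bn$ and induced metric $\bh$. If $K$ is compact, then so are $J^\pm(K)\cap\Sigma$ and $J^\pm(K)\cap J^\mp(\Sigma)$ \cite[Appx~A.5]{BGP}.

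The linearization of $G_{ab}+\Lambda g_{ab}$ in the direction of a symmetric tensor $\bgamma$ is
\begin{equation}\label{eq:L}
L^{ab}(\bgamma)=\nabla_c\Pi^{cab}(\bgamma)-\Lambda\overline{\gamma}^{ab},
\end{equation}
where
\begin{equation}\label{eq:Pi}
\Pi^{cab}(\bgamma)=-\tfrac12\nabla^c\gamma^{ab}+\nabla^{(a}\gamma^{b)c}
+\tfrac12g^{ab}\bigl(\nabla^c\gamma-\nabla_d\gamma^{cd}\bigr)-\tfrac12g^{c(a}\nabla^{b)}\gamma .
\end{equation}
Since $G_{ab}+\Lambda g_{ab}$ vanishes on the background, linearizing its diffeomorphism covariance and the contracted Bianchi identity gives
\begin{equation}\label{eq:identities}
L(\pounds_\bw\bg)=0,\qquad \nabla\cdot L(\bgamma)=0
\end{equation}
for all vector fields $\bw$ and all symmetric $\bgamma$. Here $(\pounds_\bw\bg)_{ab}=2\nabla_{(a}w_{b)}$.

We write $\mathscr{S}(M)$ for the spacelike-compact solutions of $L(\bgamma)=0$. It has two subspaces of pure gauge solutions,
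\[
\mathscr{G}(M)=\{\pounds_\bw\bg:\bw\text{ spacelike-compact}\},\qquad
\hat{\mathscr{G}}(M)=\{\pounds_\bw\bg:\bw\text{ arbitrary}\}\cap\mathscr{S}(M).
\]
If $\Sigma$ is compact, every field on $M=J^+(\Sigma)\cup J^-(\Sigma)$ is spacelike-compact, and the two subspaces coincide.

\subsection{The pre-symplectic product}

For symmetric tensors $\bzeta$ and $\bgamma$, at least one of them spacelike-compact, set
\begin{equation}\label{eq:omega}
\omega(\bzeta,\bgamma)=\int_\Sigma n_cj^c\,dvol_\bh,\qquad
j^c=\gamma_{ab}\Pi^{cab}(\bzeta)-\zeta_{ab}\Pi^{cab}(\bgamma).
\end{equation}
On $\mathscr{S}(M)$ this antisymmetric form is the pre-symplectic product of \cite{FH}. Its radical is the set of $\bgamma\in\mathscr{S}(M)$ such that $\omega(\bzeta,\bgamma)=0$ for all $\bzeta\in\mathscr{S}(M)$.

\begin{lem}\label{lem:green}
Let $L(\bgamma)=0$, and let $\bzeta$ be symmetric and spacelike-compact. For either choice of sign, if $\supp\bzeta\cap J^\pm(\Sigma)$ is compact, then
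\begin{equation}\label{eq:green}
\omega(\bzeta,\bgamma)=\pm\int_{J^\pm(\Sigma)}\gamma_{ab}L^{ab}(\bzeta)\,dvol_\bg .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:Pi},
\begin{align*}
(\nabla_c\gamma_{ab})\Pi^{cab}(\bzeta)
={}&-\tfrac12\nabla_c\gamma_{ab}\nabla^c\zeta^{ab}+\nabla_c\gamma_{ab}\nabla^a\zeta^{bc}
+\tfrac12\nabla_c\gamma\,\nabla^c\zeta\\
&-\tfrac12\bigl(\nabla_c\gamma\,\nabla_d\zeta^{cd}+\nabla_c\zeta\,\nabla_d\gamma^{cd}\bigr),
\end{align*}
which is unchanged on exchanging $\bgamma$ and $\bzeta$. The same is true of $\gamma_{ab}\overline{\zeta}^{ab}$. Hence \eqref{eq:L} gives
\[
\nabla_cj^c=\gamma_{ab}L^{ab}(\bzeta)-\zeta_{ab}L^{ab}(\bgamma)=\gamma_{ab}L^{ab}(\bzeta).
\]
Now apply the divergence theorem on $J^\pm(\Sigma)$, whose boundary is $\Sigma$.
\end{proof}

\subsection{Retarded and advanced solutions}

A second order linear operator $P$ is normally hyperbolic if it differs from $\Box=\nabla^a\nabla_a$ by terms of lower order. For such an operator on a globally hyperbolic spacetime, the following hold \cite[Cor.~3.4.3 and Thm~3.1.1]{BGP}.
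\begin{itemize}
\item For each test field $\bfab$ there are smooth solutions of $P(\bk^\pm)=\bfab$ supported in $J^\pm(\supp\bfab)$.
\item A solution of $P(\bk)=0$ supported in $J^+(K)$ or in $J^-(K)$, with $K$ compact, is zero.
\end{itemize}

\begin{lem}\label{lem:source}
For each $\bfab\in\mathscr{F}(M)$ there are symmetric tensors $\bzeta^\pm$, supported in $J^\pm(\supp\bfab)$, such that $L(\bzeta^\pm)=\bfab$.
\end{lem}

\begin{proof}
For symmetric $\bk$, equations \eqref{eq:L} and \eqref{eq:Pi} give
\[
-2L_{ab}(\overline{\bk})=\Box k_{ab}-2\nabla^c\nabla_{(a}k_{b)c}+g_{ab}\nabla^c\nabla^dk_{cd}+2\Lambda k_{ab}.
\]
Put $D_{ab}(\bv)=2\nabla_{(a}v_{b)}-g_{ab}\nabla^cv_c$. Because commutators of covariant derivatives are of order zero, both
\[
P(\bk):=-2L(\overline{\bk})+D(\nabla\cdot\bk)
\qquad\text{and}\qquad
\nabla\cdot D(\bv)=(\Box+\Lambda)\bv
\]
are normally hyperbolic, on symmetric tensors and covectors respectively. Solve $P(\bk^\pm)=\bfab$ with $\bk^\pm$ supported in $J^\pm(\supp\bfab)$. Taking the divergence and using \eqref{eq:identities}, we find $(\Box+\Lambda)\nabla\cdot\bk^\pm=0$. The support property forces $\nabla\cdot\bk^\pm=0$, so we may take $\bzeta^\pm=-2\overline{\bk^\pm}$.
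\end{proof}

\section{Pure gauge perturbations}
\label{sec:gauge}

In this section neither the field equations nor the causal structure play any part.

\subsection{Automatic smoothness}

Let $Q=(-1,1)^m$. By a \emph{functional} on $Q$ we mean any linear map $u:C_0^\infty(Q)\to\mathbb{C}$; no continuity is assumed. Derivatives, and products with smooth functions $a$, are defined by
\[
(\partial_iu)(\varphi)=-u(\partial_i\varphi),\qquad (au)(\varphi)=u(a\varphi).
\]
Partial derivatives commute and obey the Leibniz rule, because they do so on test functions. A smooth function $a$ is identified with the functional $\varphi\mapsto\int a\varphi\,dx$, and on such functionals the operations above are the usual ones.

\begin{lem}\label{lem:smooth}
Let $u$ be a finite column of functionals on $Q$ such that
\begin{equation}\label{eq:system}
\partial_iu=A_iu\qquad(1\le i\le m)
\end{equation}
for some square matrices $A_i$ of smooth functions on $Q$. Then the entries of $u$ are smooth functions.
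\end{lem}

\begin{proof}
We use induction on $m$. For $m=0$ the cube is a point and a functional is a number. For $m\ge1$, write $Q=Q'\times(-1,1)$, with coordinates $(y,t)$.

The linear ordinary differential equation $\partial_tY=A_mY$, with $Y(y,0)$ the identity matrix, has a smooth invertible solution on $Q$. By the Leibniz rule, $Y^{-1}u$ obeys a system of the form \eqref{eq:system} with matrices $Y^{-1}(A_iY-\partial_iY)$, the last of which is zero. We may therefore assume that $\partial_tu=0$.

Fix $\theta\in C_0^\infty(-1,1)$ with integral $1$, and define a column of functionals on $Q'$ by $v(\psi)=u(\psi\otimes\theta)$. For $\varphi\in C_0^\infty(Q)$ put $\langle\varphi\rangle(y)=\int\varphi(y,t)\,dt$. The function $\varphi-\langle\varphi\rangle\otimes\theta$ has zero integral in $t$ for each $y$. It is therefore the $t$-derivative of a test function on $Q$, and is annihilated by $u$. Thus
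\begin{equation}\label{eq:reduce}
u(\varphi)=v(\langle\varphi\rangle).
\end{equation}
For $i<m$ and $\psi\in C_0^\infty(Q')$, applying \eqref{eq:system} and then \eqref{eq:reduce} gives
\[
(\partial_iv)(\psi)=(A_iu)(\psi\otimes\theta)=(B_iv)(\psi),
\qquad B_i(y)=\int A_i(y,t)\theta(t)\,dt .
\]
The $B_i$ are smooth, so $v$ is smooth by the inductive hypothesis. Then \eqref{eq:reduce} says that $u$ is the smooth function $(y,t)\mapsto v(y)$.
\end{proof}

\subsection{Characterization by test tensors}

\begin{thm}\label{thm:gauge}
Let $\bgamma$ be a smooth symmetric rank two tensor on any pseudo-Riemannian manifold $(M,\bg)$. If $\int_M\gamma_{ab}f^{ab}\,dvol_\bg=0$ for all $\bfab\in\mathscr{F}(M)$, then $\bgamma=\pounds_\bw\bg$ for a smooth vector field $\bw$ on $M$.
\end{thm}

\begin{proof}
By hypothesis, the formula
\begin{equation}\label{eq:ell}
\ell(\nabla\cdot\bfab)=-\frac12\int_M\gamma_{ab}f^{ab}\,dvol_\bg
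\end{equation}
defines a linear form on those vector fields that are divergences of symmetric test tensors $\bfab$. Extend $\ell$ linearly, in any way, to the space of all test vector fields.

Take a chart with image $Q$, let $\rho=|\det g_{\mu\nu}|^{1/2}$, and define functionals on $Q$ by $w_\mu(\varphi)=\ell(\rho^{-1}\varphi\,\partial_\mu)$. The test tensor $f^{\alpha\beta}=\rho^{-1}\varphi\,(\delta^\alpha_\mu\delta^\beta_\nu+\delta^\alpha_\nu\delta^\beta_\mu)$ has divergence
\[
\rho^{-1}\partial_\alpha(\rho f^{\alpha\beta})+\Gamma^\beta_{\alpha\lambda}f^{\alpha\lambda}
=\rho^{-1}\bigl(\delta^\beta_\nu\,\partial_\mu\varphi+\delta^\beta_\mu\,\partial_\nu\varphi+2\Gamma^\beta_{\mu\nu}\varphi\bigr).
\]
Inserting it in \eqref{eq:ell} gives the equation of functionals
\begin{equation}\label{eq:killing}
\partial_\mu w_\nu+\partial_\nu w_\mu=2\Gamma^\lambda_{\mu\nu}w_\lambda+\gamma_{\mu\nu}=:e_{\mu\nu}.
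\end{equation}
As partial derivatives commute, it follows that
\[
2\,\partial_\lambda\partial_\mu w_\nu=\partial_\lambda e_{\mu\nu}+\partial_\mu e_{\lambda\nu}-\partial_\nu e_{\lambda\mu}.
\]
The right-hand side is a linear combination, with smooth coefficients, of the constant function $1$, the $w_\alpha$ and the $\partial_\beta w_\alpha$. Hence the column $u=(1,w_\alpha,\partial_\beta w_\alpha)$ obeys a system of the form \eqref{eq:system}, and the $w_\alpha$ are smooth functions by Lemma~\ref{lem:smooth}.

On test vector fields supported in the chart, $\ell$ is therefore given by $X^a\mapsto\int w_aX^a\,dvol_\bg$ for a smooth covector field $w_a$. Such a field is determined by $\ell$, so the fields obtained in different charts agree on overlaps and define a smooth $\bw$ on $M$. Equation \eqref{eq:killing} now states that $\pounds_\bw\bg=\bgamma$.
\end{proof}

\noindent\emph{Remark.} It may seem surprising that an arbitrary extension of $\ell$ is smooth, but there is very little freedom in choosing it. The difference of two extensions obeys \eqref{eq:ell} with $\bgamma=0$, and the proof shows that it is a Killing field.

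\section{Phase space and observables}
\label{sec:phase}

We return to the setting of section~\ref{sec:lingrav}. The observables of \cite{FH} are the smeared fields
\[
F_\bfab(\bgamma)=\int_M\gamma_{ab}f^{ab}\,dvol_\bg,\qquad\bfab\in\mathscr{F}(M).
\]

\begin{thm}\label{thm:main}
Let $\bgamma$ be any smooth solution of $L(\bgamma)=0$ on a cosmological vacuum spacetime. The following are equivalent:
\begin{enumerate}
\item[(i)] $\omega(\bzeta,\bgamma)=0$ for all $\bzeta\in\mathscr{S}(M)$;
\item[(ii)] $F_\bfab(\bgamma)=0$ for all $\bfab\in\mathscr{F}(M)$;
\item[(iii)] $\bgamma=\pounds_\bw\bg$ for some smooth vector field $\bw$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Given $\bfab\in\mathscr{F}(M)$, take $\bzeta^\pm$ from Lemma~\ref{lem:source}. Then $\bzeta^--\bzeta^+\in\mathscr{S}(M)$. As $\supp\bzeta^\mp\cap J^\pm(\Sigma)$ is compact, Lemma~\ref{lem:green} gives
\[
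0=\omega(\bzeta^--\bzeta^+,\bgamma)
=\int_{J^+(\Sigma)}\gamma_{ab}f^{ab}\,dvol_\bg+\int_{J^-(\Sigma)}\gamma_{ab}f^{ab}\,dvol_\bg
=F_\bfab(\bgamma).
\]

(ii)$\Rightarrow$(iii). This is Theorem~\ref{thm:gauge}.

(iii)$\Rightarrow$(i). We cut off the gauge vector field, as in \cite{Friedman} and \cite[Appx~C]{FH}. Given $\bzeta\in\mathscr{S}(M)$, choose a test vector field $\bv$ equal to $\bw$ near the compact set $\Sigma\cap\supp\bzeta$. By \eqref{eq:omega}, Lemma~\ref{lem:green} and \eqref{eq:identities},
\[
\omega(\bgamma,\bzeta)=\omega(\pounds_\bv\bg,\bzeta)
=\int_{J^+(\Sigma)}\zeta_{ab}L^{ab}(\pounds_\bv\bg)\,dvol_\bg=0.\qedhere
\]
\end{proof}

Restricting to spacelike-compact $\bgamma$ gives Theorems~4.3 and~4.9 of \cite{FH}, with no condition on the Cauchy surface.

\begin{cor}\label{cor:radical}
In any cosmological vacuum spacetime, the radical of $\omega$ on $\mathscr{S}(M)$ is $\hat{\mathscr{G}}(M)$, which equals $\mathscr{G}(M)$ if the Cauchy surfaces are compact. Consequently $\omega$ induces a weakly non-degenerate form on $\mathscr{P}(M)=\mathscr{S}(M)/\hat{\mathscr{G}}(M)$. The observables $F_\bfab$ are well defined on $\mathscr{P}(M)$ and separate its points.
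\end{cor}

\noindent\emph{Remarks.} (a) The assumption of weak non-degeneracy may now be deleted wherever it occurs in \cite{FH}, in particular from the computation of Poisson brackets and from the discussion of local covariance. The restriction imposed there on embeddings between spacetimes is a separate matter, which we have not addressed.

(b) If one divides only by $\mathscr{G}(M)$, the radical of the induced form is exactly $\hat{\mathscr{G}}(M)/\mathscr{G}(M)$. This space can be nonzero when $\Sigma$ is non-compact, as an example in \cite[Sec.~2]{FH} shows. It accounts for all degeneracies of the kind anticipated in \cite[Rem.~3.9]{CMSS} by analogy with electromagnetism.

\end{document}
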